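\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[A short proof of the Margulis--Ruelle inequality]{A short proof of the Margulis--Ruelle inequality for general manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liao and Qiu on the Margulis--Ruelle inequality for Riemannian manifolds that may be noncompact and may have boundary. The proof uses only local geometry, and shows that their hypothesis on covering numbers can be dropped.
\end{abstract}

\maketitle

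\section{Introduction}

The Margulis--Ruelle inequality is the basic link between the information that a differentiable system produces and the rates at which it expands tangent vectors. We recall the two quantities first.

Let $f$ preserve a probability measure $\mu$. For a partition $\xi$, put $H_\mu(\xi)=-\sum_{A\in\xi}\mu(A)\log\mu(A)$. The metric entropy $h_\mu(f)$ is the supremum of
\[
h_\mu(f,\xi)=\lim_{t\to\infty}\frac1t H_\mu\Big(\bigvee_{j=0}^{t-1}f^{-j}\xi\Big)
\]
over finite measurable partitions. Countable partitions of finite entropy give the same supremum.

Suppose that $f$ is a $C^1$ map on a Riemannian manifold $M$ of dimension $n$ and that $\log^+\|Df\|$ is integrable. Write $\sigma_1\ge\dots\ge\sigma_n$ for the singular values of a linear map. By Oseledets' theorem \cite{Oseledets,Ruelle79}, the limits
\begin{equation}\label{exponents}
\lambda_i(f,x)=\lim_{m\to\infty}\frac1m\log\sigma_i(D_xf^m)\in[-\infty,\infty),\qquad 1\le i\le n,
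\end{equation}
exist almost everywhere and are the Lyapunov exponents, listed with multiplicity. For closed manifolds, Ruelle \cite{Ruelle} proved that
\begin{equation}\label{MR}
h_\mu(f)\le\int\sum_{\lambda_i(f,x)>0}\lambda_i(f,x)\,d\mu .
\end{equation}

Without compactness \eqref{MR} can fail \cite{Riquelme}. It holds for classes of maps with singularities \cite{KSLP,AP} and for geodesic flows under curvature assumptions \cite{Riquelme2,CR}. Lian and Zhang \cite{LZ} recently obtained it for $C^2$ random systems on complete manifolds, under integrability conditions on two derivatives and on a regular radius, by means of local entropy and Lyapunov charts. The theorem that concerns us is due to Liao and Qiu \cite{LQ}. It treats $C^1$ maps and allows noncompactness and boundary at once.

Let $M$ be a second countable Riemannian manifold, $U\subset M$ an open set, and $f:U\to M\setminus\partial M$ a $C^1$ map. Let $\mu$ be an $f$-invariant Borel probability measure on $M\setminus\partial M$; in particular $\mu(U)=1$. Balls are open. Fix $x_0\in M$ and put $d_0(x)=\min\{d(x,\partial M),\,d(x,x_0)^{-1}\}$. The hypotheses of \cite{LQ} are the following.

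\smallskip
(A) {\it Distortion.} There are $0<\alpha<1$ and $C,a>1$ with
\[
\big|\|D_xf\|-\|D_yf\|\big|\le C\,d_0(x)^{-a}\,d(x,y)^\alpha
\]
whenever $x\in U$ and $y\in B(x,\min\{1,d(x,\partial M)^a\})$.

\smallskip
(B) {\it Integrability.} For some $b\ge1$, the functions
\[
\log^+\|Df\|,\qquad \log d_0,\qquad \log\rho_b,\qquad \log N_b
\]
belong to $L^1(\mu)$.

\smallskip
Here $\varrho_b(y)$ is the largest $R\le1$ such that $\|D_w\exp_{x_1}\|\le b$ and $\|D_{x_2}\exp_{x_1}^{-1}\|\le b$ for all $x_1,x_2\in B(y,R)$, where $w=\exp_{x_1}^{-1}(x_2)$. The \emph{regular radius} $\rho_b(x)$ is the infimum of $\varrho_b$ on $\{d_0\ge d_0(x)\}$. The \emph{regular tankage} $N_b(x)$ is the least number of balls of regular radius that cover this set.

\begin{remark}
As in \cite{LQ}, these conditions include the existence of the objects they mention. Thus $\exp_x$ is a diffeomorphism from the tangent ball of radius $\rho_b(x)$ onto $B(x,\rho_b(x))$, and the ball in (A) lies in $U$. Without the latter convention, a countable interval exchange of positive entropy (see \cite[\S2.3]{Riquelme}) would contradict the theorem.
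\end{remark}

\begin{theorem}[Liao--Qiu]\label{main}
If $f$ satisfies {\rm(A)} and $\mu$ satisfies {\rm(B)}, then \eqref{MR} holds.
\end{theorem}

We shall use just one consequence of (A) and (B). Call a set \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

\smallskip
(C) {\it Local scale.} There are a constant $K\ge1$ and a Borel function $0<r\le1$, with $\log r\in L^1(\mu)$, such that for almost every $x$:
\begin{itemize}
\item[(C1)] $B(x,r(x))\subset U$, and $\|D_yf\|\le1/r(x)$ for all $y$ in this ball;
\item[(C2)] if $0<\delta\le R\le r(x)$, then every $\delta$-separated subset of $B(x,R)$ has at most $K(R/\delta)^n$ points.
\end{itemize}

\begin{theorem}\label{local}
Condition {\rm(C)} implies \eqref{MR}.
\end{theorem}

The derivation of (C) does not involve $N_b$. Hence Theorem \ref{main} remains true with no assumption on the tankage.

Our framework is Ruelle's: count the cells of a fine partition that meet the image of one cell under $f^m$, and let $m\to\infty$ (see \cite{Ruelle,Mane}, and \cite{BP} for partitions built from separated sets). Adapting the size of the cells to a function with integrable logarithm is an idea of Ma\~n\'e \cite{Mane81}. An integrable majorant for the logarithm of the count is used for singular maps in \cite[\S5.3]{AP}. From \cite{LQ} we keep the grouping of cells into levels and the splitting \eqref{split}.

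Three changes shorten the argument of \cite{LQ}. First, our partitions may have infinite entropy, so we never count the cells of a level. Second, a single parameter both shrinks the cells and merges the low levels. The partition into levels then has entropy at most $\log2$ in the limit. This replaces the longest step of \cite{LQ}, its Lemma 3.1, which follows the four quantities of (B) across the image of a cell. Third, the sharp count is needed only at one point at a time, where it follows from differentiability. Fatou's lemma then replaces the separate estimates for the regular and singular parts.

The partitions are built in Section \ref{partitions} and the entropy is estimated in Section \ref{estimates}. From ergodic theory we use only \eqref{exponents}, the $L^1$ ergodic theorem, the identity $h_\mu(f^m)=mh_\mu(f)$ and the elementary rules for conditional entropy.

\section{Construction of partitions and conditional entropy}\label{partitions}

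We begin with a Euclidean count. If a $\delta$-separated set $E\subset\mathbb R^n$ lies in a rectangular box with half-sides $a_1\delta,\dots,a_n\delta$, where all $a_i\ge1$, then
\begin{equation}\label{box}
\#E\le c\,a_1\cdots a_n,
\end{equation}
with $c\ge1$ depending only on $n$. This follows by comparing volumes, since the balls of radius $\delta/2$ about the points of $E$ are disjoint and lie in the doubled box.

\begin{lemma}\label{scale}
Conditions {\rm(A)} and {\rm(B)} imply {\rm(C)}.
\end{lemma}

\begin{proof}
Put
\[
r(x)=\min\Big\{\rho_b(x),\ \min\{1,d_0(x)\}^{a/\alpha},\ (\|D_xf\|+C)^{-1}\Big\}.
\]
By (B), $r>0$ almost everywhere and $\log r$ is integrable. Since $r(x)\le\min\{1,d(x,\partial M)^a\}$ and $r(x)^\alpha\le d_0(x)^a$, condition (A) gives $\|D_yf\|\le\|D_xf\|+C\le1/r(x)$ on $B(x,r(x))$. This is (C1).

For $R\le r(x)$, the map $\exp_x$ is $b$-Lipschitz from the tangent ball of radius $R$ onto $B(x,R)$. A $\delta$-separated subset of $B(x,R)$ therefore lifts to a $(\delta/b)$-separated subset of that tangent ball. So \eqref{box} gives (C2) with $K=cb^n$.
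\end{proof}

From now on we assume only (C). Take a Borel subset of $U\setminus\partial M$ of full measure on which (C1) and (C2) hold, and let $X$ be the set of points whose forward orbits stay in it. Then $X$ is Borel, $\mu(X)=1$ and $f(X)\subset X$. All partitions below are Borel partitions of $X$, and we write $H=H_\mu$.

Fix $m\ge1$ and let
\[
g=f^m,\qquad r_j(x)=\prod_{i=0}^{j-1}r(f^ix),\qquad r_0=1.
\]
For $x,y\in X$ with $d(x,y)<r(x)$, every almost shortest path from $x$ to $y$ stays in $B(x,r(x))$. So (C1) gives $d(fx,fy)\le d(x,y)/r(x)$. It follows that
\begin{equation}\label{lip}
d(gx,gy)\le\frac{d(x,y)}{r_m(x)}\qquad\text{if } x,y\in X \text{ and } d(x,y)<r_m(x).
\end{equation}
Indeed, if $j<m$ and $d(f^jx,f^jy)\le d(x,y)/r_j(x)$, then this distance is less than $r_m(x)/r_j(x)\le r(f^jx)$, and the one-step bound applies again.

Define the positive integer $k(x)=\lceil\log_2(4/r_{m+1}(x))\rceil$. Since $\mu$ is invariant, $k\in L^1(\mu)$. Moreover,
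\begin{equation}\label{k}
2^{-k(x)}\le\tfrac14\,r_m(x)\,r(gx)\le\tfrac14\,r(x).
\end{equation}

For each integer $s\ge1$, choose a maximal $2^{-s}$-separated subset of $M$. It is countable, and we enumerate it. Let $\pi_s(x)$ be its first point at distance less than $2^{-s}$ from $x$; there is one by maximality. For $l\ge1$ and $x\in X$, put
\[
s_l(x)=\max\{k(x),l\},\qquad \vep_l(x)=2^{-s_l(x)}.
\]
We call $s_l(x)$ the \emph{level} of $x$ and $\pi_{s_l(x)}(x)$ its \emph{center}. Let $\cQ_l$ be the partition of $X$ by level, and $\cP_l$ the finer partition by level and center. Both are countable, and
\begin{equation}\label{mesh}
d(x,y)<2\vep_l(x)\le2^{1-l}\qquad\text{if $x$ and $y$ lie in the same cell of $\cP_l$.}
\end{equation}

The entropy $H(\cP_l)$ may be infinite. The next lemma shows that this does no harm. We claim no novelty for it; a related observation on countable Markov chains is due to Pitskel (see \cite{Gurevich}). Recall that the chain rule and the monotonicity of conditional entropy hold for all countable partitions, with values in $[0,\infty]$.

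\begin{lemma}\label{onestep}
$\displaystyle h_\mu(g)\le\liminf_{l\to\infty}H(g^{-1}\cP_l\mid\cP_l)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a partition with $q<\infty$ cells, and let $\cP=\cP_l$. Write $\eta^t=\bigvee_{j=0}^{t-1}g^{-j}\eta$ for any partition $\eta$. Form a finite partition $\cP'$ by merging all but finitely many cells of $\cP$ into one set $V$. As $\xi^t$ has at most $q^t$ cells,
\[
H(\xi^t)\le H(\cP')+H(\xi^t\mid\cP')\le H(\cP')+t\mu(V)\log q+H(\xi^t\mid\cP).
\]
By the chain rule and invariance,
\[
H(\xi^t\mid\cP)\le H(\cP^t\mid\cP)+H(\xi^t\mid\cP^t)\le tH(g^{-1}\cP\mid\cP)+tH(\xi\mid\cP).
\]
Divide by $t$, let $t\to\infty$, and then let $\mu(V)\to0$. We get
\[
h_\mu(g,\xi)\le H(g^{-1}\cP_l\mid\cP_l)+H(\xi\mid\cP_l).
\]

It remains to check that $H(\xi\mid\cP_l)\to0$. Choose a compact subset of each cell of $\xi$, and let $W$ be the complement of their union. For large $l$, by \eqref{mesh}, no cell of $\cP_l$ meets two of these compact sets. Hence
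\[
H(\xi\mid\cP_l)\le H(\{W,X\setminus W\})+\mu(W)\log q.
\]
By the inner regularity of $\mu$, the right side can be made arbitrarily small.
\end{proof}

\section{Estimates on entropy for iterates}\label{estimates}

Since $\cP_l$ refines $\cQ_l$, the chain rule gives
\begin{equation}\label{split}
H(g^{-1}\cP_l\mid\cP_l)=H(g^{-1}\cQ_l\mid\cP_l)+H(g^{-1}\cP_l\mid\cP_l\vee g^{-1}\cQ_l)=:\I_l+\II_l .
\end{equation}

\smallskip
{\bf (1) The term $\I_l$.} By Jensen's inequality, $-\sum p_s\log p_s\le-\sum p_s\log w_s$ for any probability vectors $(p_s)$ and $(w_s)$. Take $p_s=\mu\{s_l=s\}$ and $w_s=2^{-(1+s-l)}$ for $s\ge l$. Then
\begin{equation}\label{estI}
\I_l\le H(\cQ_l)\le(\log2)\int(1+s_l-l)\,d\mu\longrightarrow\log2\qquad(l\to\infty),
\end{equation}
because $s_l-l=\max\{k-l,0\}$ and $k$ is integrable.

\smallskip
{\bf (2) The term $\II_l$.} Let $F_l(x)$ be the cell of $\cP_l\vee g^{-1}\cQ_l$ that contains $x$. All points of $g(F_l(x))$ have the same level $s_l(gx)$. So the cells of $\cP_l$ that meet $g(F_l(x))$ correspond bijectively to their centers, which form the $\vep_l(gx)$-separated set
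\[
Z_l(x)=\{\pi_{s_l(gx)}(gy):\ y\in F_l(x)\}.
\]
The function $\#Z_l$ is constant on each cell $F_l(x)$, hence measurable. A partition into $N$ sets has entropy at most $\log N$, and therefore
\begin{equation}\label{count}
\II_l\le\int\log\#Z_l(x)\,d\mu .
\end{equation}

\begin{lemma}\label{centers}
For every $x\in X$:
\begin{itemize}
\item[(i)] $\#Z_l(x)\le K\,2^{n(k(x)+k(gx))}$ for all $l$;
\item[(ii)] $\#Z_l(x)\le10^nc\prod_{i=1}^n\max\{\sigma_i(D_xg),1\}$ for all $l$ large enough, depending on $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\delta=\vep_l(gx)$. By \eqref{k} we have $2\vep_l(x)<r_m(x)$. So \eqref{mesh} and \eqref{lip} give
\[
Z_l(x)\subset B(gx,R),\qquad R=\frac{2\vep_l(x)}{r_m(x)}+\delta .
\]
Using \eqref{k} at $x$ and at $gx$, we find $R\le\frac12r(gx)+\frac14r(gx)<r(gx)$. Furthermore, $2/r_m(x)\le2^{k(x)-1}$ and $\vep_l(x)\le2^{-l}\le2^{k(gx)}\delta$, so
\[
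R/\delta\le2^{k(x)+k(gx)-1}+1\le2^{k(x)+k(gx)}.
\]
Now apply (C2) at $gx$.

(ii) For large $l$, both $\vep_l(x)$ and $\vep_l(gx)$ equal $\vep=2^{-l}$. Let $\phi=\exp_{gx}^{-1}$, restricted to a neighborhood of $gx$ on which it changes distances by a factor between $1/2$ and $2$. For large $l$ this neighborhood contains $g(F_l(x))$ and $Z_l(x)$, and every $y\in F_l(x)$ equals $\exp_xv$ with $|v|<2\vep$. Since $g$ is differentiable at $x$, for large $l$ all these $y$ satisfy
\[
|\phi(gy)-D_xg(v)|\le\vep,\qquad |\phi(\pi_l(gy))-\phi(gy)|\le2\vep .
\]
Thus $\phi(Z_l(x))$ lies within distance $3\vep$ of $D_xg(B(0,2\vep))$, a possibly degenerate ellipsoid with semi-axes $2\vep\sigma_i$, where $\sigma_i=\sigma_i(D_xg)$. It is therefore contained in a rectangular box with half-sides $5\vep\max\{\sigma_i,1\}$. It is also $(\vep/2)$-separated, so \eqref{box} applies with $a_i=10\max\{\sigma_i,1\}$.
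\end{proof}

By (i), the nonnegative functions $\log\#Z_l$ have a common integrable majorant. Hence \eqref{count}, the reverse Fatou lemma and (ii) give
\begin{equation}\label{estII}
\limsup_{l\to\infty}\II_l\le\log(10^nc)+\int\sum_{i=1}^n\log^+\sigma_i(D_xg)\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
By Lemma \ref{scale} it is enough to assume (C). Combining Lemma \ref{onestep} with \eqref{split}, \eqref{estI} and \eqref{estII}, we obtain for every $m\ge1$
\[
h_\mu(f)=\frac1m\,h_\mu(f^m)\le\frac{\log(2\cdot10^nc)}{m}+\int\frac1m\sum_{i=1}^n\log^+\sigma_i(D_xf^m)\,d\mu .
\]
By (C1), $\log^+\|Df\|\le|\log r|$ on $X$. So \eqref{exponents} applies, and the integrands converge almost everywhere to the sum of the positive exponents. They lie between $0$ and $\frac nm\sum_{j=0}^{m-1}|\log r(f^jx)|$. These averages converge in $L^1(\mu)$ by the ergodic theorem, so the integrands are uniformly integrable. Letting $m\to\infty$ proves \eqref{MR}.
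\end{proof}

\end{document}
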